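\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\title[Quadratic Sequences via Lowering Operators]{Cusp Form Coefficients Along Quadratic Sequences via Lowering Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(n)$ denote the normalized Fourier coefficients of a holomorphic cusp form $f$ of any weight $k \geq 1$, level, and character, and fix $h>0$. We give a short proof that $\sum_{n^2+h \leq X^2} A(n^2+h) = C_{f,h}X + O_{f,h,\epsilon}(X^{\frac23+\epsilon})$. This contains the theorem of Kuan, Lowry-Duda, and Walker~\cite{KLW}, in which $k \geq 3$ and the error is $X^{\frac34+\epsilon}$. Both spectral averages in the proof follow from Parseval's identity.
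\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Hooley}, Hooley uses exponential sums to obtain a power saving for the divisor function on the values of a quadratic polynomial. For $-h$ not a square, his result reads
\[
  \sum_{n \leq X} d(n^2+h) = c_h X\log X + c_h' X + O_h\big(X^{\frac89}\log^3 X\big).
\]
Bykovskii~\cite{Bykovskii} lowers the exponent to $\frac23+\epsilon$ by spectral methods.

The corresponding problem for cusp forms begins with Blomer~\cite{Blomer}. Let $f(z) = \sum a(n)e(nz)$ be a cusp form of weight $k$ and write $A(n) = a(n)/n^{(k-1)/2}$. For $k \geq 4$ and $q \in \mathbb{Z}[x]$ monic and quadratic, Blomer shows that
\[
  \sum_{n \leq X} A(q(n)) = c_{f,q}X + O_{f,q,\epsilon}\big(X^{\frac67+\epsilon}\big),
\]
by passing from Poincar\'e series to Kloosterman sums of half-integral weight. Templier and Tsimerman~\cite{TT} treat smoothed sums, uniformly in the shift. One of their methods, which descends from Selberg~\cite{Selberg} and Sarnak~\cite{Sarnak}, is to expand the Dirichlet series
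\begin{equation}\label{eq:D}
  D_h(s) := \sum_{n \in \mathbb{Z}} \frac{A(n^2+h)}{(n^2+h)^{s-\frac14}}
\end{equation}
over the spectrum of the Laplacian of weight $k-\frac12$.

Kuan, Lowry-Duda, and Walker~\cite[Theorem 1.1]{KLW} use this expansion to reach the error $O(X^{\frac34+\epsilon})$ with a sharp cutoff, for $k \geq 3$ and $h>0$. Most of their work goes into bounding the spectral coefficients on average. It involves the Kuznetsov formula together with new estimates for Kloosterman sums and oscillatory integrals (in an appendix by Steiner), uniform bounds for Whittaker functions, a decomposition of $f$ into Poincar\'e series, and a separate study of the continuous spectrum through $L$-functions.

Here we replace all of these by two applications of Parseval's identity. The shorter argument also gives a stronger result.

\begin{theorem}\label{thm:main}
Let $f \in S_k(\Gamma_0(N),\chi)$ with $k \geq 1$, and let $h$ be a positive integer. For $X \geq 1$ and any $\epsilon>0$,
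\[
  \sum_{\substack{n \geq 0 \\ n^2+h \leq X^2}} A(n^2+h) = C_{f,h}X + O_{f,h,\epsilon}\big(X^{\frac23+\epsilon}\big).
\]
The constant $C_{f,h}$ is given in~\eqref{eq:C}. It equals the constant $b_{f,h}+c_{f,h}$ of~\cite{KLW}.
\end{theorem}

The exponent matches that of Bykovskii. It is predicted in~\cite[Remark 7.5]{KLW} from the generalized Lindel\"of hypothesis, the Ramanujan--Petersson conjecture, and a square-root cancellation heuristic.

Beyond the spectral theorem and classical facts on Maass operators and special functions, we quote two results. These are Deligne's bound~\eqref{eq:deligne} and the spectral gap~\eqref{eq:gap}. The argument of~\cite{KLW} relies on both as well.

\section{Outline of Paper}

In \S\ref{sec:inner} and \S\ref{sec:spectral} we derive the spectral expansion of $D_h(s)$. This part follows~\cite[\S4]{TT} and~\cite[\S\S3--4]{KLW}, except that cusp forms, residual forms, and Eisenstein series are handled together. An eigenfunction $u$ enters the expansion through its $h$-th Fourier coefficient $\rho_u$ and its inner product with $V = y^{\frac k2+\frac14}f\overline{\theta}$.

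In \S\ref{sec:fourier} we bound $\rho_u$ in mean square by applying Parseval's identity to a Poincar\'e series. This idea is the starting point of Kuznetsov's formula~\cite{Kuznetsov}. Since $h$ is fixed, the trivial bound for the Poincar\'e series is enough, and no Kloosterman sums arise.

The main step is in \S\ref{sec:triple}, where we bound $\langle V,u\rangle$ in mean square by lowering the weight of $V$ many times. As $f$ is holomorphic, every derivative falls on the theta function, and the norms of these derivatives are known exactly. Bounds of this strength in integral weight go back to Good~\cite{Good}, and the principle of proving them by positivity with a well-chosen test vector is due to Bernstein and Reznikov~\cite{BR}. Closest to our argument are the spectral identities which Kravchuk, Maz\'a\v{c}, and Pal~\cite{KMP} obtain from derivatives of holomorphic forms. Adve et al.~\cite[Proposition 1.2]{Adve} deduce from those identities the analogue of our Theorem~\ref{thm:triple} for two forms of the same even weight. Iterated Maass derivatives of $\theta$ also appear in Bir\'o's work on triple products~\cite{Biro}.

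Theorem~\ref{thm:main} is deduced in \S\ref{sec:cutoff} by smoothing and shifting contours, one eigenfunction at a time.

\section{A Dirichlet Series as an Inner Product}\label{sec:inner}

Write $z=x+iy$ and $e(z) = e^{2\pi i z}$. Implied constants may depend on $f$, $h$, and $\epsilon$. We keep the conventions of~\cite{KLW}, which lose no generality: $4 \mid N$, the character $\chi$ is even, and the nebentypus of $f$ is $\chi\cdot(\frac{-1}{\cdot})^k$. By Deligne~\cite{Deligne}, and Deligne--Serre~\cite{DS} when $k=1$,
\begin{equation}\label{eq:deligne}
  A(n) \ll n^\epsilon.
\end{equation}

Let $\theta(z) = \sum_{n\in\mathbb{Z}} e(n^2z)$, and put
\[
  \phi := y^{\frac k2}f, \qquad \vartheta := y^{\frac14}\theta, \qquad V := \phi\overline{\vartheta}, \qquad \kappa := k-\tfrac12.
\]
For $\gamma \in \Gamma_0(4)$, the cocycle $J(\gamma,z) = \vartheta(\gamma z)/\vartheta(z)$ has modulus one. We say that $g$ has weight $\eta \in \frac12\mathbb{Z}$ and character $\psi$ if $g(\gamma z) = \psi(d)J(\gamma,z)^{2\eta}g(z)$ for all $\gamma = (\begin{smallmatrix} a&b\\c&d\end{smallmatrix}) \in \Gamma_0(N)$. Thus $\phi$, $\overline{\vartheta}$, $V$ have weights $k$, $-\frac12$, $\kappa$ and characters $\chi$, $1$, $\chi$. Inner products and norms are taken on $\Gamma_0(N)\backslash\mathbb{H}$ with the measure $y^{-2}dx\,dy$. The functions $\phi$ and $V$ are bounded, because $f$ is a cusp form.

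On the line $\Re s = k+1$, define the Poincar\'e series
\[
  P_s(z) := \sum_{\gamma \in \Gamma_\infty\backslash\Gamma_0(N)} \overline{\chi(d)}\,J(\gamma,z)^{-2\kappa}\,\Im(\gamma z)^s e(h\gamma z),
\]
of weight $\kappa$ and character $\chi$. It is majorized by the sum of $\Im(\gamma z)^{k+1}e^{-2\pi\Im(\gamma z)}$ over $\Gamma_\infty\backslash\mathrm{SL}_2(\mathbb{Z})$. This majorant is $\mathrm{SL}_2(\mathbb{Z})$-invariant, and equals $y^{k+1}e^{-2\pi y} + O(y^{-k})$ on the standard fundamental domain. Hence
\begin{equation}\label{eq:P-bounded}
  P_s(z) \ll 1 \qquad \text{uniformly in $z$ and $\Im s$.}
\end{equation}
The same majorant allows us to unfold against any integrable $g$ of weight $\kappa$ and character $\chi$:
\begin{equation}\label{eq:unfold}
  \langle g, P_{\overline{s}}\rangle = \int_0^\infty \Big(\int_0^1 g(x+iy)e(-hx)\,dx\Big) e^{-2\pi hy}y^{s-1}\frac{dy}{y}.
\end{equation}
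For $g=V$ the inner integral is $y^{\frac{\kappa+1}{2}}\sum_{n\in\mathbb{Z}} a(n^2+h)e^{-2\pi(2n^2+h)y}$. Integrating term by term proves the following.

\begin{proposition}\label{prop:inner}
For $\Re s = k+1$, we have
\[
  \langle V,P_{\overline{s}}\rangle = (4\pi)^{-s-\frac{\kappa-1}{2}}\,\Gamma\big(s+\tfrac{\kappa-1}{2}\big)D_h(s).
\]
\end{proposition}

\section{Spectral Expansion of the Dirichlet Series}\label{sec:spectral}

The standard facts recalled in this section can be found in~\cite{Roelcke}.

\subsection{The Maass Operators}

In weight $\eta$, let
\begin{gather*}
  R_\eta = iy\partial_x + y\partial_y + \tfrac\eta2, \qquad L_\eta = -iy\partial_x + y\partial_y - \tfrac\eta2, \\
  \Delta_\eta = -y^2(\partial_x^2+\partial_y^2) + i\eta y\partial_x.
\end{gather*}
The operators $R_\eta$ and $L_\eta$ raise and lower the weight by $2$ and preserve the character. They satisfy
\begin{equation}\label{eq:commute}
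  -R_{\eta-2}L_\eta = \Delta_\eta - \tfrac14 + \big(\tfrac{1-\eta}{2}\big)^2, \qquad \Delta_{\eta-2}L_\eta = L_\eta\Delta_\eta.
\end{equation}
We write $L^n$ for $n$ successive lowerings, each in the appropriate weight.

Call a smooth function of weight $\eta$ \emph{admissible} if, in the coordinate at each cusp, it is a multiple of some $y^a$ with $a<\frac12$ plus a function which decays exponentially with all of its derivatives. Fourier expansions show that $V$, $\overline{\vartheta}$, and all square-integrable eigenfunctions of $\Delta_\eta$ are admissible. Admissible functions are square-integrable and remain admissible under raising and lowering. For two such functions, Stokes' theorem gives $\langle L_\eta g_1,g_2\rangle = -\langle g_1,R_{\eta-2}g_2\rangle$, since the boundary term at height $Y$ in a cusp is $O(Y^{a_1+a_2-1})$. Applying this $n$ times and using~\eqref{eq:commute}, we find that
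\begin{equation}\label{eq:norm}
  \|L^n g\|^2 = \Big\langle \prod_{j=0}^{n-1}\Big(\Delta_\eta - \tfrac14 + \big(j+\tfrac{1-\eta}{2}\big)^2\Big) g,\; g\Big\rangle
\end{equation}
for every admissible $g$ of weight $\eta$.

\subsection{The Spectrum}

In weight $\kappa$ and character $\chi$, let $u$ range over orthonormal eigenbases of the cuspidal and residual spectra, and over the Eisenstein series $E_{\mathfrak a}(z,\frac12+ir)$, $r\in\mathbb{R}$, at the singular cusps. Let $du$ denote counting measure on the discrete part and $dr/4\pi$ on each family of Eisenstein series. For bounded $g_1$ and $g_2$, Parseval's identity reads
\begin{equation}\label{eq:parseval}
  \langle g_1,g_2\rangle = \int \langle g_1,u\rangle\langle u,g_2\rangle\,du.
\end{equation}
Define $t_u \in [0,\infty)\cup i(0,\infty)$ and $\rho_u \in \mathbb{C}$ by
\[
  \Delta_\kappa u = (\tfrac14+t_u^2)u, \qquad \int_0^1 u(x+iy)e(-hx)\,dx = \rho_u W_{\frac\kappa2,it_u}(4\pi hy),
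\]
where $W$ is the Whittaker function. We call $u$ \emph{exceptional} if $t_u \notin \mathbb{R}$. There are finitely many exceptional $u$, and all are square-integrable.

We use the following spectral gap, which comes from the Shimura correspondence and the Kim--Sarnak bound~\cite{KimSarnak}; see~\cite[\S2]{Blomer} or~\cite[\S3]{TT}. If a nonzero square-integrable eigenfunction on $\Gamma_0(N)$, of weight $\frac12$ or $\frac32$ and even character, has eigenvalue $\frac14+t^2$, then
\begin{equation}\label{eq:gap}
  t = \pm\tfrac i4 \qquad\text{or}\qquad |\Im t| \leq \tfrac{7}{128}.
\end{equation}

\subsection{The Expansion and its Poles}

For $\Re s > \frac12+|\Im t|$, we have by~\cite[13.23.4]{DLMF} that
\[
  \int_0^\infty W_{\frac\kappa2,it}(y)e^{-\frac y2}y^{s-1}\frac{dy}{y} = \frac{\Gamma(s-\frac12+it)\Gamma(s-\frac12-it)}{\Gamma(s-\frac\kappa2)}.
\]
In view of Proposition~\ref{prop:inner}, we are led to define
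\[
  G(s,t) := \frac{\Gamma(s-\frac12+it)\Gamma(s-\frac12-it)}{\Gamma(s-\frac\kappa2)\Gamma(s+\frac{\kappa-1}{2})},
  \qquad c_u := (4\pi)^{\frac{\kappa+1}{2}}\rho_u\langle V,u\rangle.
\]

\begin{lemma}\label{lem:poles}
Every $u$ satisfies $|\Im t_u|<k$. The function $G(s,t_u)$ is holomorphic in $\Re s \geq \frac{7}{12}$, except for a possible simple pole at $s=\frac34$ when $t_u=\frac i4$, with residue $\pi^{-\frac12}\sin(\frac{\pi k}{2})$.
\end{lemma}

\begin{proof}
The claims are clear if $|\Im t_u| \leq \frac{7}{128}$, because $\frac{7}{128}<\frac1{12}$. Otherwise $u$ is exceptional. Let $\ell$ be the least positive weight for which $g = L^{(\kappa-\ell)/2}u$ is nonzero, where $\ell \in \{\kappa,\kappa-2,\ldots\}$. If $\ell>2$, then $L_\ell g=0$, and~\eqref{eq:commute} gives $it_u = \pm\frac{\ell-1}{2}$. If $\ell \in \{\frac12,\frac32\}$, the same relation follows from~\eqref{eq:gap}. Thus $|t_u|<k$, and
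\[
  G(s,t_u) = \frac{\Gamma(s-\frac\ell2)}{\Gamma(s-\frac\kappa2)}\cdot\frac{\Gamma(s+\frac\ell2-1)}{\Gamma(s+\frac{\kappa-1}{2})}.
\]
The first quotient is a polynomial. The second can have a pole in $\Re s>\frac14$ only if $\ell=\frac12$ and $s=\frac34$. Finally,
\[
  \Res_{s=\frac34}G(s,\tfrac i4) = \frac{\Gamma(\frac12)}{\Gamma(1-\frac k2)\Gamma(\frac k2)} = \frac{\sin(\frac{\pi k}{2})}{\sqrt\pi}. \qedhere
\]
\end{proof}

The first assertion of the lemma lets us evaluate~\eqref{eq:unfold} for every $u$ on the line $\Re s=k+1$:
\begin{equation}\label{eq:uP}
  \langle u,P_{\overline{s}}\rangle = \rho_u(4\pi h)^{1-s}\,\frac{\Gamma(s-\frac12+it_u)\Gamma(s-\frac12-it_u)}{\Gamma(s-\frac\kappa2)}.
\end{equation}
Proposition~\ref{prop:inner} and~\eqref{eq:parseval} now give
\begin{equation}\label{eq:expansion}
  D_h(s) = h^{1-s}\int c_u\,G(s,t_u)\,du \qquad (\Re s=k+1).
\end{equation}
We define $C_{f,h}$ to be the sum of the residues at $s=\frac34$ of the terms in this expansion, namely
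\begin{equation}\label{eq:C}
  C_{f,h} := \frac{h^{\frac14}\sin(\frac{\pi k}{2})}{\sqrt\pi}\sum_{t_u=i/4}c_u.
\end{equation}

\begin{remark}\label{rem:constant}
In~\cite[Remarks 4.1 and 4.2]{KLW}, the constants $b_{f,h}$ and $c_{f,h}$ are the residues at $s=\frac34$ of two parts of~\eqref{eq:expansion}: the part lifted from holomorphic cusp forms, and the residual part. These are the contributions to~\eqref{eq:C} of the cuspidal and the residual $u$, respectively. Hence $C_{f,h} = b_{f,h}+c_{f,h}$.
\end{remark}

\section{An Average for Fourier Coefficients}\label{sec:fourier}

To bound $c_u$ on average, we treat its two factors in turn.

\begin{proposition}\label{prop:fourier}
For $T \geq 1$, we have
\[
  \int_{0\leq t_u\leq T}|\rho_u|^2(1+t_u)^{\kappa}e^{-\pi t_u}\,du \ll T^2.
\]
\end{proposition}

\begin{proof}
Let $m \geq 1$ be an integer and take $s=k+1+im$. For $m-1 \leq t_u \leq m$, Stirling's formula in~\eqref{eq:uP} gives
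\[
  |\langle u,P_{\overline{s}}\rangle|^2 \asymp |\rho_u|^2\,\frac{m^{2k}e^{-2\pi m}}{m^{2k+1-\kappa}e^{-\pi m}} \asymp \frac1m\,|\rho_u|^2(1+t_u)^\kappa e^{-\pi t_u}.
\]
By~\eqref{eq:parseval} and~\eqref{eq:P-bounded}, the integral of the left side over all $u$ is $\|P_{\overline{s}}\|^2 \ll 1$. The range $m-1\leq t_u\leq m$ therefore contributes $O(m)$, and we sum over $m \leq T+1$.
\end{proof}

\section{An Average for Inner Products}\label{sec:triple}

We come to the central estimate of the paper.

\begin{theorem}\label{thm:triple}
For $T \geq 1$, we have
\[
  \int_{0\leq t_u\leq T}|\langle V,u\rangle|^2(1+t_u)^{\kappa}e^{\pi t_u}\,du \ll T^{2k}.
\]
\end{theorem}

\begin{proof}
We evaluate $\|L^nV\|^2$ in two ways. The Cauchy--Riemann equation for $f$ says that $L_k\phi=0$. By the product rule, $L_{k+\eta}(\phi g) = \phi L_\eta g$ for any smooth $g$, and so
\[
  L^nV = \phi\cdot L^n\overline{\vartheta}.
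\]
The function $\overline{\vartheta}$ has weight $-\frac12$ and eigenvalue $\frac3{16}$, and $(j+\frac34)^2-\frac1{16} = (j+\frac12)(j+1)$. Thus~\eqref{eq:norm} gives, uniformly in $n \geq 1$,
\begin{equation}\label{eq:upper}
  \|L^nV\|^2 \leq \|\phi\|_\infty^2\,\|\vartheta\|^2\prod_{j=0}^{n-1}(j+\tfrac12)(j+1) \ll \Gamma(n+\tfrac12)\Gamma(n+1).
\end{equation}

Next, put $\alpha = \frac{1-\kappa}{2} = \frac34-\frac k2$, which is not an integer, and let
\[
  p_n(t) := \prod_{j=0}^{n-1}\big(t^2+(j+\alpha)^2\big).
\]
We apply~\eqref{eq:norm} to $V$ and expand by~\eqref{eq:parseval}. Since $V$ and its derivatives decay exponentially at the cusps, each $\Delta_\kappa$ may be moved onto $u$. This gives
\begin{equation}\label{eq:sumrule}
  \|L^nV\|^2 = \int p_n(t_u)\,|\langle V,u\rangle|^2\,du.
\end{equation}
The integrand is non-negative. This is clear for real $t_u$, while for exceptional $u$ we have $p_n(t_u) = \|L^nu\|^2$ by~\eqref{eq:norm}. We may therefore discard all $u$ outside $0\leq t_u\leq T$. Dividing by $p_n(0) = \Gamma(n+\alpha)^2/\Gamma(\alpha)^2$ and using~\eqref{eq:upper}, we obtain
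\begin{equation}\label{eq:moment}
  \int_{0\leq t_u\leq T}\frac{p_n(t_u)}{p_n(0)}\,|\langle V,u\rangle|^2\,du
  \ll \frac{\Gamma(n+\frac12)\Gamma(n+1)}{\Gamma(n+\alpha)^2} \ll n^{\frac32-2\alpha} = n^k.
\end{equation}

Now choose $n = \lceil T^2\rceil+k$. For $0\leq t\leq T$ we have $\sum_{j\geq n}t^2/(j+\alpha)^2 \leq T^2/(n+\alpha-1) \leq 1$, so completing the product $p_n(t)/p_n(0)$ to infinity increases it by a factor of at most $\exp(1)$. By the product formula~\cite[5.8.3]{DLMF} and Stirling's formula,
\[
  \frac{p_n(t)}{p_n(0)} \gg \prod_{j=0}^\infty\Big(1+\frac{t^2}{(j+\alpha)^2}\Big) = \frac{\Gamma(\alpha)^2}{|\Gamma(\alpha+it)|^2} \gg (1+t)^\kappa e^{\pi t}.
\]
Inserting this into~\eqref{eq:moment} proves the theorem.
\end{proof}

Cauchy--Schwarz, applied with Proposition~\ref{prop:fourier} and Theorem~\ref{thm:triple}, shows that
\[
  \int_{0\leq t_u\leq T}|c_u|(1+t_u)^\kappa\,du \ll T^{k+1} = T^{\kappa+\frac32}.
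\]
Summing over dyadic ranges and adding the finitely many exceptional $u$, we arrive at the only bound for $c_u$ that we need.

\begin{corollary}\label{cor:average}
For any $\epsilon>0$, we have $\int|c_u|(1+|t_u|)^{-\frac32-\epsilon}\,du<\infty$.
\end{corollary}

\begin{remark}
For the sum $\mathfrak{D}$ of $|\langle V,u\rangle|^2e^{\pi t_u}$ over cusp forms with $T\leq t_u\leq 2T$, Theorem~\ref{thm:triple} gives $\mathfrak{D}\ll T^{k+\frac12}$. The bound proved in~\cite[Theorem 6.1]{KLW} is $T^{k+\frac32+\epsilon}$, and $T^{k+\frac12+\epsilon}$ is the prediction of~\cite[Remark 6.4]{KLW}.
\end{remark}

\section{Sharp Cutoff Result}\label{sec:cutoff}

In this section we prove Theorem~\ref{thm:main}. We may assume that $X$ is large and that $0<\epsilon\leq\frac12$.

\subsection{Growth of \texorpdfstring{$G(s,t)$}{G(s,t)}}

For bounded $t\in\mathbb{C}$, Stirling's formula gives
\begin{equation}\label{eq:G-bounded}
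  G(s,t) \ll (1+|s|)^{-\frac12}
\end{equation}
in any fixed vertical strip, away from the poles. For unbounded $t$ we use the following estimate.

\begin{lemma}\label{lem:G}
For $\sigma\in\{\frac13,k+1\}$ and $t\geq0$, we have
\[
  \int_{-\infty}^\infty\frac{|G(\sigma+i\tau,t)|}{(1+|\tau|)^{5/2}}\,d\tau \ll (1+t)^{-2}.
\]
\end{lemma}

\begin{proof}
By symmetry we may take $\tau\geq0$. Neither line contains a pole, and Stirling's formula gives
\[
  G(\sigma+i\tau,t) \ll (1+\tau)^{\frac32-2\sigma}(1+\tau+t)^{\sigma-1}(1+|\tau-t|)^{\sigma-1}e^{-\pi\max(0,\,t-\tau)}.
\]
The range $\tau\leq t/2$ contributes $O(e^{-t})$. Since $\sigma>0$, the range $t/2\leq\tau\leq2t$ contributes
\[
  \ll (1+t)^{-2-\sigma}\int_0^t(1+v)^{\sigma-1}\,dv \ll (1+t)^{-2}.
\]
For $\tau\geq2t$ the integrand is $O((1+\tau)^{-3})$, which gives the same bound.
\end{proof}

\subsection{Smoothing}

Let $\delta = X^{-\frac13}$. Choose a smooth $w:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$, vanishes on $[1+\delta,\infty)$, and satisfies $w^{(j)}\ll_j\delta^{-j}$. Its Mellin transform $\widetilde{w}(s) = \int_0^\infty w(v)v^{s-1}dv$ is holomorphic in $\Re s>0$, and $\widetilde{w}(\frac12) = 2+O(\delta)$. For each real $B\geq1$,
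\begin{equation}\label{eq:mellin}
  \widetilde{w}(s) \ll_B \delta^{1-B}|s|^{-B} \qquad (\tfrac1{12}\leq\Re s\leq k+1).
\end{equation}
This follows for integral $B$ from integration by parts, and for other $B$ by taking geometric means.

There are $O(\delta X)$ integers $n$ with $X^2<n^2+h\leq(1+\delta)X^2$. By~\eqref{eq:deligne},
\begin{equation}\label{eq:unsmooth}
  S := \sum_{n\in\mathbb{Z}}A(n^2+h)\,w\Big(\frac{n^2+h}{X^2}\Big) = 2\!\!\sum_{\substack{n\geq0\\ n^2+h\leq X^2}}\!\! A(n^2+h) + O\big(X^{\frac23+\epsilon}\big).
\end{equation}
On the other hand, Mellin inversion in~\eqref{eq:D} and the expansion~\eqref{eq:expansion} give
\begin{equation}\label{eq:S}
  S = \frac{1}{2\pi i}\int_{(k+1)}D_h(s)\,\widetilde{w}(s-\tfrac14)X^{2s-\frac12}\,ds = \int c_u\,I(t_u)\,du,
\end{equation}
in which
\[
  I(t) := \frac{1}{2\pi i}\int_{(k+1)}G(s,t)\,\widetilde{w}(s-\tfrac14)\,h^{1-s}X^{2s-\frac12}\,ds.
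\]
The interchange is valid because the double integral converges absolutely. This follows from~\eqref{eq:mellin} with $B=\frac52$, Lemma~\ref{lem:G} (or~\eqref{eq:G-bounded} for exceptional $u$), and Corollary~\ref{cor:average}.

\subsection{Contour Shifting}

For each fixed $u$, the bounds~\eqref{eq:G-bounded} and~\eqref{eq:mellin} allow us to move the contour in $I(t_u)$ to the left. There are two cases.

First suppose that $u$ is exceptional or that $0\leq t_u<1$. We move to $\Re s=\frac7{12}$, where the integrand is $O(X^{\frac23}|s|^{-\frac32})$ by~\eqref{eq:G-bounded} and by~\eqref{eq:mellin} with $B=1$. Lemma~\ref{lem:poles} describes the only possible pole. Since $\widetilde{w}(\frac12)X = 2X+O(X^{\frac23})$, we find that
\begin{equation}\label{eq:low}
  I(t_u) = \mathbf{1}_{t_u=i/4}\cdot\frac{2h^{\frac14}\sin(\frac{\pi k}{2})}{\sqrt\pi}\,X + O\big(X^{\frac23}\big).
\end{equation}

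Now suppose that $t=t_u\geq1$. We move to $\Re s=\frac13$ and cross simple poles at $s=\frac12\pm it$, where Stirling's formula gives
\[
  \Res_{s=\frac12\pm it}G(s,t) = \frac{\Gamma(\pm2it)}{\Gamma(\frac{1-\kappa}{2}\pm it)\Gamma(\frac\kappa2\pm it)} \ll 1.
\]
We use~\eqref{eq:mellin} with $B=\frac32+\epsilon$ at these poles. On the new line we use it with $B=\frac52$ and apply Lemma~\ref{lem:G}. The result is
\begin{equation}\label{eq:high}
  I(t) \ll X^{\frac12}\delta^{-\frac12-\epsilon}t^{-\frac32-\epsilon} + X^{\frac16}\delta^{-\frac32}t^{-2} \ll X^{\frac23+\epsilon}\,t^{-\frac32-\epsilon}.
\end{equation}

Inserting~\eqref{eq:low} and~\eqref{eq:high} into~\eqref{eq:S} and recalling~\eqref{eq:C}, we conclude that
\[
  S = 2C_{f,h}X + O\Big(X^{\frac23+\epsilon}\int|c_u|(1+|t_u|)^{-\frac32-\epsilon}\,du\Big).
\]
The integral is finite by Corollary~\ref{cor:average}. Together with~\eqref{eq:unsmooth} and Remark~\ref{rem:constant}, this proves Theorem~\ref{thm:main}. \qed

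\end{document}
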